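# Short proofs of the Gutiérrez–Roitzheim theorems on homotopy limits of model structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Roitzheim identified three homotopy limits of model categories: the fibre of a left Bousfield localization, the arithmetic square of a stable model category, and the Postnikov tower of simplicial sets. We give short proofs of all three results. For the fibre, we construct the model structure explicitly, without any properness assumption, and the Quillen equivalence then holds by definition. For the square and the tower, Bousfield's fracture theorem and Postnikov convergence are consequences of the proofs rather than inputs.

## 1. Introduction

Consider a cospan or a tower of model categories $\mathcal M_i$ and left Quillen functors $F_{ij}\colon\mathcal M_i\to\mathcal M_j$. A *section* consists of objects $X_i\in\mathcal M_i$ and compatible maps $F_{ij}X_i\to X_j$. Sections form a model category $\mathrm{Sect}$ with levelwise cofibrations and weak equivalences.

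The *homotopy limit* is the right Bousfield localization of $\mathrm{Sect}$ whose cofibrant objects are the levelwise cofibrant sections in which every map $F_{ij}X_i\to X_j$ is a weak equivalence. It is unique if it exists, because fibrations and cofibrant objects determine a model structure (Joyal; dual of [Ri, Theorem 15.3.1]).

The main results of [GR] are the following three Quillen equivalences.

**Theorem A (homotopy fibre; [GR, Theorem 3.8 and Corollary 3.10]).** *Let $\mathcal C$ be a pointed model category with a left Bousfield localization $L\mathcal C$ and a right Bousfield localization $R\mathcal C$. Call $X$ $L$-trivial if $*\to X$ is a weak equivalence in $L\mathcal C$. Call the localizations compatible if the cofibrant objects of $R\mathcal C$ are exactly the $L$-trivial cofibrant objects of $\mathcal C$.*

1. *If they are compatible, then the homotopy limit $\mathrm{Fib}$ of $*\to L\mathcal C\leftarrow\mathcal C$ exists, and*
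$$\mathrm{const}:R\mathcal C\rightleftarrows\mathrm{Fib}:\mathrm{ev}$$
*is a Quillen equivalence. Here $\mathrm{const}\,X=(*\to X\xleftarrow{1}X)$ and $\mathrm{ev}(*\to Y\leftarrow X)=X$.*

2. *Let $\mathcal C$ be proper, combinatorial and stable. Let $\mathcal S$ be a set of maps, $\mathcal K$ the set of their cofibres, and $\mathcal G$ a set of cofibrant homotopy generators of spectra. Then the left localization at $\mathcal S\wedge\mathcal G$ and the right localization at $\mathcal K\wedge\mathcal G$ are compatible.*

For a set $P$ of primes, write $\mathcal C_P=L_{M\mathbb Z_P}\mathcal C$ for the localization at the Moore spectrum of $\mathbb Z_P=\mathbb Z[1/q:q\notin P]$. Its definition is recalled in Section 7. Thus $\mathcal C_\emptyset$ is the rationalization.

**Theorem B (arithmetic square; [GR, Theorem 3.4]).** *Let $\mathcal C$ be a proper combinatorial stable model category, and let $J,K$ be a partition of the primes. Let $\mathrm{Bou}(\mathcal C)$ be the homotopy limit of $\mathcal C_J\to\mathcal C_\emptyset\leftarrow\mathcal C_K$. Then $\mathrm{const}:\mathcal C\rightleftarrows\mathrm{Bou}(\mathcal C):\lim$ is a Quillen equivalence.*

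**Theorem C (Postnikov tower; [GR, Theorem 2.5]).** *Let $\mathrm{Post}(\mathrm{sSet}_*)$ be the homotopy limit of the tower of model structures $P_n\mathrm{sSet}_*$ for $n$-types. Then $\mathrm{const}:\mathrm{sSet}_*\rightleftarrows\mathrm{Post}(\mathrm{sSet}_*):\lim$ is a Quillen equivalence.*

As in [GR], the model structures named in B and C exist by the theorem of Barwick and Bergner [Ba; Be1, Theorem 3.2]: homotopy limits of right proper combinatorial model categories exist. Right properness is supplied by [BR2, Section 4] and [Bo2, Theorem 9.9]. The chromatic statement [GR, Theorem 2.12] is a reformulation of the Hopkins–Ravenel convergence theorem, which we do not reprove.

### Previous proofs

The proofs in [GR] are the simplest I know for these statements in this generality. Bergner's survey [Be2] refers to [GR] for Theorem B. There are several related approaches.

- Bergner [Be1] treats the Postnikov tower of spaces.
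- Horev and Yanovski [HY] construct the comparison adjunction for ∞-categories. They treat Postnikov towers and arithmetic squares of nilpotent spaces by checking both unit and counit against the classical theorems.
- Greenlees and Shipley [GS, Proposition 4.1] treat modules over finite diagrams of ring spectra, using compact generators and their Cellularization Principle.
- Gluing along mutually orthogonal subcategories is a familiar form of Zariski descent; see [Ro, Section 5] and, for ∞-categories, [Pa]. To obtain Theorem B this way, one must still prove the orthogonality and compare with the model category of sections.

### What is new

**Theorem A.** The proof in [GR] constructs a fibrant replacement and then checks the derived unit and counit. We show instead that the weak equivalences of $\mathrm{Fib}$ are exactly the maps that $\mathrm{ev}$ sends to weak equivalences, so neither check is needed. The same argument constructs $\mathrm{Fib}$. This strengthens the result: [GR] assumes $\mathcal C$ proper and combinatorial, and its existence theorem also needs $L\mathcal C$ to be right proper.

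**Theorem B.** The proof in [GR] uses Bousfield's arithmetic square, the smashing property and its transfer from spectra to $\mathcal C$ [BR1], and the commutation of smash products with homotopy pullbacks. We replace all of these by one elementary lemma. Its only arithmetic input is the classical fact that $p^2$ kills the cone of multiplication by $p$.

**Theorem C.** The proof in [GR] uses Postnikov convergence, homotopy cofinality and the Milnor sequence. We replace all three by the standard device of lifting a simplex up a tower.

No result of [GR] is used below.

## 2. Standard facts

**(F1)** For any inverse diagram of model categories and left Quillen functors, $\mathrm{Sect}$ exists and its fibrations are detected by matching maps [GS, Theorem 3.1(ii)]. In particular, take a cospan or tower of left Bousfield localizations $\mathcal C_i$ of $\mathcal C$, connected by identity functors. In a fibrant section, each $X_i$ is fibrant in $\mathcal C_i$ and each $X_i\to X_j$ is a fibration in $\mathcal C$.

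**(F2)** A right Bousfield localization keeps the fibrations and trivial cofibrations, enlarges the class of weak equivalences, and shrinks the class of cofibrations. Between its cofibrant objects, the cofibrations and weak equivalences are unchanged [Hi, 3.2.13, 3.3.3, 3.3.16].

**(F3)** A left adjoint is left Quillen if it preserves trivial cofibrations and sends cofibrations between cofibrant objects to cofibrations (Dugger; [Hi, 8.5.4]).

**(F4)** If $\mathcal C$ is stable, then $\mathrm{Ho}\,\mathcal C$ is triangulated, and a fibration between fibrant objects forms an exact triangle with its fibre [Ho, Chapters 6–7]. Write $[X,Z]$ for morphisms in $\mathrm{Ho}\,\mathcal C$. Mapping spaces satisfy $\pi_n\mathrm{map}(X,Z)=[\Sigma^nX,Z]$. Hence, if the local objects of a left Bousfield localization are closed under $\Sigma^{\pm1}$, a map $f$ is a local equivalence exactly when $[\mathrm{cone}\,f,Z]=0$ for all local $Z$.

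**(F5)** If $\mathcal C$ is stable, spectra act on $\mathrm{Ho}\,\mathcal C$, and there are mapping spectra with $[X\wedge U,Z]=[U,\mathrm{Map}(X,Z)]$ [Le]. We use this only to unwind the definitions of the localizations in A(2) and B.

## 3. The homotopy fibre

*Proof of Theorem A(1).* Let $\mathcal T$ be the underlying category of $\mathcal C$ with the following structure:

- every map is a weak equivalence;
- the fibrations are those of $L\mathcal C$;
- the cofibrations are the trivial cofibrations of $L\mathcal C$.

This is a model category, since the last two classes form a weak factorization system.

The identity $R\mathcal C\to\mathcal T$ is left Quillen by (F3). Indeed, a trivial cofibration of $R\mathcal C$ is one of $\mathcal C$, and hence of $L\mathcal C$. A cofibration between cofibrant objects of $R\mathcal C$ is a cofibration between $L$-trivial objects, so it too is a trivial cofibration of $L\mathcal C$.

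A section $*\to Y\leftarrow X$ is just an arrow $X\to Y$. By (F1), arrows carry a model structure $\mathcal M$ with cofibrations and weak equivalences taken in $R\mathcal C$ at $X$ and in $\mathcal T$ at $Y$.

The trivial cofibrations of $\mathcal M$ are those of $\mathcal C$ at $X$ and those of $L\mathcal C$ at $Y$. So $\mathcal M$ has the same fibrations as the model category of sections of $*\to L\mathcal C\leftarrow\mathcal C$, and it has at least as many weak equivalences. An arrow is cofibrant in $\mathcal M$ exactly when $X$ and $Y$ are cofibrant and $L$-trivial. Equivalently, they are cofibrant and both maps in $*\to Y\leftarrow X$ are weak equivalences in $L\mathcal C$. Therefore $\mathcal M=\mathrm{Fib}$.

The functor $\mathrm{const}$ is left Quillen because both of its components are. Every map of $\mathcal T$ is a weak equivalence, so a map $\mathrm{const}\,A\to(X\to Y)$ is a weak equivalence exactly when its adjoint $A\to X$ is one. This is the definition of a Quillen equivalence. ∎

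*Proof of Theorem A(2).* Let $\mathcal N$ be the class of objects $Z$ with $\mathrm{Map}(A,Z)=0$ for all $A\in\mathcal K$. It is closed under $\Sigma^{\pm1}$. The functors $\mathrm{map}(G,-)$, for $G\in\mathcal G$, jointly detect equivalences of spectra. By adjunction, the $(\mathcal S\wedge\mathcal G)$-local objects are therefore the fibrant objects in $\mathcal N$, and the $(\mathcal K\wedge\mathcal G)$-colocal equivalences are the maps with cone in $\mathcal N$.

A cofibrant $X$ is thus colocal exactly when $[X,-]$ inverts all maps with cone in $\mathcal N$. By the long exact sequence, this says that $[X,Z]=0$ for all $Z\in\mathcal N$. By (F4), that says $X$ is $L$-trivial. ∎

## 4. A criterion for Theorems B and C

The following is a case of the usual test for Quillen equivalences [Ho, 1.3.16]. The first step of the proof is as in [GR, Lemma 2.4].

**Lemma 1.** *Let $\mathcal H$ be the homotopy limit of a cospan or tower of left Bousfield localizations $\mathcal C_i$ of $\mathcal C$, connected by identity functors. Suppose that:*

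- (a) *a map that is a weak equivalence in every $\mathcal C_i$ is one in $\mathcal C$;*
- (b) *for every fibrant and cofibrant $X\in\mathcal H$, each projection $\lim X\to X_i$ is a weak equivalence in $\mathcal C_i$.*

*Then $\mathrm{const}:\mathcal C\rightleftarrows\mathcal H:\lim$ is a Quillen equivalence.*

*Proof.* The functor $\mathrm{const}$ is left Quillen into $\mathrm{Sect}$ and sends cofibrant objects to cofibrant objects of $\mathcal H$. So it is left Quillen into $\mathcal H$, by (F2) and (F3). By (b), the derived counit is invertible. The triangle identity then shows that $\mathbb L\,\mathrm{const}$ inverts the derived unit. By (a) and (F2), $\mathbb L\,\mathrm{const}$ reflects isomorphisms, so the derived unit is invertible too. ∎

## 5. The arithmetic square

Work in $\mathrm{Ho}\,\mathcal C$. For a set $P$ of primes, call $Z$ *$P$-local* if $q\cdot1_Z$ is invertible for every prime $q\notin P$. Call $X$ *$P$-acyclic* if $[X,Z]=0$ for every $P$-local $Z$. Both classes are closed under shifts and cones, and an object in both is zero. Every $\emptyset$-local object is $P$-local, so every $P$-acyclic object is $\emptyset$-acyclic.

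The fibrant objects of $\mathcal C_P$ are the $P$-local fibrant objects of $\mathcal C$; Section 7 checks this against the definition in [GR]. By (F4), the weak equivalences of $\mathcal C_P$ are the maps with $P$-acyclic cone, or equivalently with $P$-acyclic fibre. We call them *$P$-equivalences*.

**Lemma 2.** *An object is $J$-acyclic if and only if it is $K$-local and $\emptyset$-acyclic.*

*Proof.* Let $X$ be $J$-acyclic, and hence $\emptyset$-acyclic. For $p\in J$, form the triangle
$$X\xrightarrow{p}X\xrightarrow{u}X/p\xrightarrow{v}\Sigma X.$$
Since $pu=0$, we have $p\cdot1_{X/p}=wv$ for some $w$. Since $pv=0$, it follows that $p^2\cdot1_{X/p}=0$. Every other prime is therefore invertible on $X/p$, so $X/p$ is $J$-local. It is also $J$-acyclic, and hence zero. Thus every $p\in J$ is invertible on $X$, which means that $X$ is $K$-local.

Conversely, let $X$ be $K$-local and $\emptyset$-acyclic, and let $X\to X'$ be a fibrant replacement in $\mathcal C_J$. Its cone is $J$-acyclic, and hence $K$-local and $\emptyset$-acyclic by the first part. So $X'$ also has these two properties. Being both $J$-local and $K$-local, $X'$ is $\emptyset$-local, and hence zero. Thus $X$ is $J$-acyclic. ∎

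*Proof of Theorem B.* We verify the hypotheses of Lemma 1.

(a) Suppose a map is both a $J$-equivalence and a $K$-equivalence. Its cone is $K$-acyclic, and is $K$-local by Lemma 2, so it is zero.

(b) Let $X_J\to X_\emptyset\leftarrow X_K$ be fibrant and cofibrant, with pullback $W$. The fibrations $W\to X_J$ and $X_K\to X_\emptyset$ have the same fibre $F$. It is $K$-local because $X_K$ and $X_\emptyset$ are. It is $\emptyset$-acyclic because $X_K\to X_\emptyset$ is an $\emptyset$-equivalence. By Lemma 2, $F$ is $J$-acyclic, so $W\to X_J$ is a $J$-equivalence.

By symmetry, $W\to X_K$ is a $K$-equivalence. Finally, $W\to X_J\to X_\emptyset$ is a composite of $\emptyset$-equivalences. ∎

## 6. The Postnikov tower

Homotopy groups are taken at all base points. The fibrant objects of $P_n\mathrm{sSet}_*$ are the Kan complexes with $\pi_k=0$ for $k>n$. Its weak equivalences are the maps that are bijective on $\pi_k$ for $k\le n$ (see [Hi, Section 1.5]).

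We use the elementary lifting criterion for connectivity [Ke, Proposition 3.5.2.1]. For a Kan fibration between Kan complexes, the following are equivalent:

- it is bijective on $\pi_k$ for $k\le n$ and surjective on $\pi_{n+1}$;
- it has the right lifting property against $\partial\Delta^k\subset\Delta^k$ for $0\le k\le n+1$.

*Proof of Theorem C.* Hypothesis (a) of Lemma 1 is the definition of a weak equivalence.

For (b), let $X$ be a fibrant and cofibrant tower, and fix $n$. For $m\ge n$, the Kan fibration $X_{m+1}\to X_m$ is bijective on $\pi_k$ for $k\le m$, and $\pi_{m+1}X_m=0$. So it lifts against all horn inclusions, and against $\partial\Delta^k\subset\Delta^k$ for $k\le n+1$. Lifting one stage at a time shows that $\lim X\to X_n$ has the same lifting properties. It is therefore bijective on $\pi_k$ for $k\le n$. ∎

The invertibility of the derived units now gives Bousfield's arithmetic square (Theorem B for spectra) and the convergence of Postnikov towers (Theorem C).

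## 7. Unwinding the definition of $\mathcal C_P$

Put $E=M\mathbb Z_P$. In [GR], $\mathcal C_P$ is defined by localizing at the pushout-products $i\,\square\,s$. Here $i$ runs through the generating cofibrations of $\mathcal C$, and $s$ through the generating trivial cofibrations of $L_E\mathrm{Sp}$. We check that its local objects are the ones used in Section 5. This is routine; compare [GR2, Section 2].

We use two standard descriptions.

- A fibrant spectrum is local for all $s$ exactly when it is $E$-local, that is, when its homotopy groups are $\mathbb Z_P$-modules [Bo1, Proposition 2.4].
- The functors $[\Sigma^n\mathrm{cone}\,i,-]$, for $n\in\mathbb Z$, jointly detect isomorphisms in $\mathrm{Ho}\,\mathcal C$ [Ho, 7.3.1].

Let $Z$ be fibrant and put $M_i=\mathrm{Map}(\mathrm{cone}\,i,Z)$. By these descriptions, $Z$ is $P$-local exactly when every $M_i$ is $E$-local. The cofibre of a pushout-product is the smash product of the cofibres, so
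$$[\Sigma^n\mathrm{cone}(i\,\square\,s),Z]=[\Sigma^n\mathrm{cone}\,s,M_i].$$

If every $M_i$ is $E$-local, these groups vanish for all $n$, so $Z$ is local for all $i\,\square\,s$.

Conversely, if $Z$ is local for all $i\,\square\,s$, the groups vanish for $n\ge0$. Then $[\Sigma^n\mathrm{cone}\,s,\Omega M_i]=0$ for $n\ge-1$, and the long exact sequence shows that $\Omega M_i$ is local for all $s$. Hence $\Omega M_i$ is $E$-local, and so is $M_i$. ∎

## References

- [Ba] C. Barwick, *On left and right model categories and left and right Bousfield localizations*, Homology Homotopy Appl. 12 (2010).
- [Be1] J. E. Bergner, *Homotopy limits of model categories and more general homotopy theories*, Bull. Lond. Math. Soc. 44 (2012).
- [Be2] J. E. Bergner, *Homotopy limits of model categories, revisited*, arXiv:2411.18546.
- [Bo1] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979).
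- [Bo2] A. K. Bousfield, *On the telescopic homotopy theory of spaces*, Trans. Amer. Math. Soc. 353 (2001).
- [BR1] D. Barnes and C. Roitzheim, *Homological localisation of model categories*, arXiv:1212.2022.
- [BR2] D. Barnes and C. Roitzheim, *Stable left and right Bousfield localisations*, Glasg. Math. J. 56 (2014).
- [GR] J. J. Gutiérrez and C. Roitzheim, *Towers and fibered products of model structures*, arXiv:1602.06808.
- [GR2] J. J. Gutiérrez and C. Roitzheim, *Bousfield localisations along Quillen bifunctors*, arXiv:1411.0500.
- [GS] J. P. C. Greenlees and B. Shipley, *Homotopy theory of modules over diagrams of rings*, Proc. Amer. Math. Soc. Ser. B 1 (2014); arXiv:1309.6997.
- [Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [Ho] M. Hovey, *Model Categories*, AMS, 1999.
- [HY] A. Horev and L. Yanovski, *On conjugates and adjoint descent*, arXiv:1705.04933.
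- [Ke] J. Lurie, *Kerodon*, kerodon.net, Tag 04HC.
- [Le] F. Lenhardt, *Stable frames in model categories*, J. Pure Appl. Algebra 216 (2012).
- [Pa] J. Pascaleff, *Examples of homological mirror symmetry via Zariski descent*, arXiv:2611.14310.
- [Ri] E. Riehl, *Categorical Homotopy Theory*, Cambridge University Press, 2014.
- [Ro] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
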